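\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Chemical reaction in a bounded chaotic flow: reagents of unequal mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reaction ${\cal A}+{\cal B}\to{\cal C}$ is studied in a three-dimensional smooth short-correlated flow between no-slip walls. The Damk\"ohler number is arbitrary, and the large Schmidt numbers of the reagents may differ strongly, $\mbox{Sc}_a\le\mbox{Sc}_b\le\mbox{Sc}_a^3$. Starting from the full nonlinear equations, we prove a sharp bound on the mean unreacted amount, valid for every stoichiometric loading. The known $t^{-1/2}$ stage followed by the decrement $\gamma\sim\lambda\,\mbox{Sc}_b^{-1/2}$ (where $\lambda$ is the Lyapunov exponent) describes the slowest decay only if $\mbox{Sc}_b\lesssim\mbox{Sc}_a^{3/2}$. Beyond this threshold the slow reagent survives longest in a small patch on the wall. The bound then acquires a new stage, $\propto t^{-5/2}$, and the longest half-life in the exponential stage is $\sim1/\gamma$ with $\gamma\sim\lambda\,(\mbox{Sc}_a\mbox{Sc}_b)^{-3/10}$.
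\end{abstract}

\maketitle

Stirring speeds up a fast reaction by drawing the regions occupied by different reagents into thin sheets, across which diffusion is efficient. In a container this works everywhere except next to the walls, where the velocity vanishes, so the walls decide when the reaction ends. Chertkov and Lebedev \cite{CL} worked out the consequences for ${\cal A}+{\cal B}\to{\cal C}$. They found that the unreacted amount falls as $t^{-1/2}$, then exponentially with the decrement $\gamma\sim\lambda\,\mbox{Sc}^{-1/2}$, and finally as $1/t$. Their analysis uses the fact that, for equal diffusivities, the difference of the concentrations is a passive scalar. They also argued, with comparable diffusivities in mind, that unequal ones change nothing essential. The underlying scalar theory \cite{CL2} was later developed in detail \cite{LT} and examined numerically \cite{SH,BDM}, and the same reduction was used for reactions in periodic flows \cite{Ts}. For the nonlinear system on a torus, He and Kiselev \cite{HK} bounded the half-life by the sum of the chemical time and the mixing times of the two reagents, up to logarithms.

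In this letter we treat the problem with walls without the passive scalar reduction. We show that if the diffusivities differ enough, as they may when a small molecule reacts with a polymer or a colloid, the reaction time is not the mixing time of either reagent.

We consider a layer $0\le z\le1$, with period one in the two coordinates $\bm s$ along the walls. The distance to the nearer wall is $q=\min(z,1-z)$. The concentrations obey
\begin{equation}
\partial_t n_{a,b}+\bm v\cdot\nabla n_{a,b}=\kappa_{a,b}\nabla^2n_{a,b}-Rn_an_b ,
\label{eq}
\end{equation}
with no flux through the walls. Time is measured in units of $1/\lambda$, so that $\kappa_{a,b}=1/\mbox{Sc}_{a,b}$, and $R$ is the Damk\"ohler number. By a \emph{loading} we mean initial data with $0\le n_{a,b}\le1$ and $\int n_a=\int n_b$. Both properties persist, and the common value of the integrals is denoted by $N(t)$.

As in \cite{CL,LT}, the velocity is taken to be smooth and short-correlated \cite{Kr}: $\bm v=\sum_k\bm\sigma_k(x)\dot W_k$ in the Stratonovich sense, with independent Brownian motions $W_k$. The fields $\bm\sigma_k$ are divergence free, vanish on the walls, and have square-summable $C^8$ norms. The statistics is invariant under translations along the walls. The eddy diffusivity $D=\frac12\sum_k\bm\sigma_k\otimes\bm\sigma_k$ is then $O(q^2)$ along the wall and $O(q^4)$ across it. We make three nondegeneracy assumptions. First, $D_{zz}\ge cq^4$. Second, the shear $\partial_z\bm v_\parallel$ at each wall has a nondegenerate covariance. Third, for some $\alpha>0$, all vectors $\bm\xi,\bm\xi'$ and all points $x,x'$ with $q\ge\mu$,
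\begin{equation}
\sum_k[\bm\sigma_k(x)\cdot\bm\xi+\bm\sigma_k(x')\cdot\bm\xi']^2
\ge c\mu^\alpha|x-x'|^2(\xi^2+\xi'^2).
\label{nd}
\end{equation}
An example is a suitable orthonormal basis of the divergence-free no-slip fields in a Sobolev space of high order. Each left-hand side is then a squared dual norm, bounded below by testing it on one field. For (\ref{nd}) the test field is a traceless affine field, cut off through its vector potential.

Our question is how slowly $\langle N(t)\rangle$, the average over the flow, can decay. The relevant scales follow from a simple estimate, which the proof will not use. Let the slower reagent ${\cal B}$ occupy a wall patch of width $\ell\le1$ and thickness $h$, while ${\cal A}$ is spread through the bulk. The patch thickens at the rate $\kappa_b/h^2$ and widens at the rate $h^2/\ell^2$, so it lasts at best a time $\ell/\sqrt{\kappa_b}$. Meanwhile ${\cal A}$ reaches it through a depleted layer, whose height $H$ is fixed by $\kappa_a/H^2\sim H^2/\ell^2$. The flux $\kappa_a\ell^2N/H$ consumes the patch at the rate $\kappa_a^{3/4}\ell^{3/2}$. (This is a random-shear version of L\'ev\^eque's balance. At $\ell\sim1$ it gives the classical $\mbox{Sc}^{-3/4}$ law of wall transfer \cite{Le,LT}.) A narrow patch is thus easily dispersed and a wide one is easily reached. The minimum of $\sqrt{\kappa_b}/\ell+\kappa_a^{3/4}\ell^{3/2}$ over $\ell\le1$ is of the order of
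\begin{equation}
\gamma=\max\{\kappa_b^{1/2},\,(\kappa_a\kappa_b)^{3/10}\}.
\label{gam}
\end{equation}

To state the result, put $t_0=\ln^{2\alpha+2}(1/\kappa_a)$ and
\[
M(t)=\min\{t^{-1/2},\,\kappa_a^{-3/2}t^{-5/2}\}.
\]
Positive constants $c,C$ depend only on the flow statistics and may change from line to line. The sign $\asymp$ means two-sided bounds with such constants.

\emph{Let $\kappa_a$ be small enough, $\kappa_a^3\le\kappa_b\le\kappa_a$, and $R>0$. For every loading and all $t\ge t_0^3$,}
\begin{equation}
\langle N(t)\rangle\le C\Big[M(t)\,e^{-c\gamma t}+\frac1{1+Rt}\Big].
\label{main}
\end{equation}
\emph{For each $t_0^3\le t\le c/\gamma$ this bound is attained,}
\begin{equation}
\sup_{\rm loadings}\langle N(t)\rangle\asymp M(t)+\frac1{1+Rt}.
\label{sharp}
\end{equation}
\emph{Among the loadings with a given amount $N\le cM(1/\gamma)$, the longest time needed for $\langle N\rangle$ to halve is}
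\begin{equation}
t_{1/2}\asymp\frac1\gamma+\frac1{RN}.
\label{half}
\end{equation}

After the logarithmically short mixing of the bulk, the slowest possible decay therefore passes through the following stages.

I. \emph{Peripheral stage.} For $t<\min(\kappa_a^{-3/4},\kappa_b^{-1/2})$ the reagents survive in a wall layer of thickness $t^{-1/2}$, as found in \cite{CL}. No special loading is needed here. We show below that $\langle N\rangle\asymp t^{-1/2}$ for $t_0^6\le t\le c\min(\kappa_a^{-3/4},\kappa_b^{-1/2})$ if $R\ge1$ and ${\cal A}$ is injected, at a fixed distance from the walls, into a solution of ${\cal B}$. For $\kappa_b\ll\kappa_a$ this stage outlasts the mixing time $\kappa_a^{-1/2}$ of the faster reagent.

II. \emph{Patch stage.} If $\kappa_b<\kappa_a^{3/2}$, there is a window $\kappa_a^{-3/4}<t<1/\gamma$ in which a complete coating of the wall would be consumed. What can survive until time $t$ is a patch of width $\ell\sim\kappa_a^{-1/2}t^{-2/3}$ and thickness $\ell/\sqrt t$. Its volume is $\kappa_a^{-3/2}t^{-5/2}$.

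III. \emph{Exponential stage.} At $t\sim1/\gamma$ diffusion stops the thinning of the layer or patch. For $\kappa_b\ge\kappa_a^{3/2}$ the decrement is that of \cite{CL}, with the Schmidt number of the slower reagent. For $\kappa_b\ll\kappa_a^{3/2}$ one has instead $\kappa_b^{1/2}\ll\gamma\ll\kappa_a^{1/2}$. The reaction is then much faster than the mixing of ${\cal B}$, yet it can be much slower than the mixing of ${\cal A}$.

IV. \emph{Kinetic stage.} Once $RN$ falls below the rate of the current stage, the homogeneous law $N\sim1/(Rt)$ takes over.

We now turn to the proof. The main task is to show that no arrangement of ${\cal B}$, however fragmented, does better than a single patch. The idea is that the region depleted of ${\cal A}$ casts a small shadow on the wall, whereas a sheared cloud of ${\cal B}$ cannot keep its shadow small.

In coordinates moving with the fluid, Eqs.~(\ref{eq}) are parabolic \cite{Ku}, so the maximum principle and energy identities hold in each realization. Let $\kappa$ be either diffusivity. Let $G_t(x,y)$ be the density at $y$ of a nonreacting molecule released at $x$, in a given flow. It integrates to one over either argument, and its copies for disjoint time intervals are independent. Nash's inequality \cite{Na} gives $\|G_1(x,\cdot)\|_2\le C\kappa^{-3/4}$.

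The mean of $G$ evolves under $\hat L=\nabla\cdot(\kappa+D)\nabla$. Hence the coordinate $z$ of a molecule is a diffusion with generator $\partial_z(\kappa+D_{zz})\partial_z$. Its density is at most $C[1+(\kappa t)^{-1/2}]$, again by Nash's inequality. Its mean passage time from distance $q$ to a larger distance $q'\le1/2$ is
\begin{equation}
\int_q^{q'}\frac{z\,dz}{\kappa+D_{zz}}\le
\min\Big\{\frac{q'^2}{2\kappa},\frac{C}{q^2+\sqrt\kappa}\Big\}.
\label{pass}
\end{equation}
Below, $|S|$ is the volume or area of a set $S$, and $o(1)$ refers to $\kappa_a\to0$.

1. \emph{Homogenization.} For every fixed $\delta>0$ and small $\kappa_a$,
\begin{equation}
\langle\|G_t(x,\cdot)-1\|_1\rangle\le\delta
\quad\mbox{if}\quad t\ge t_0+\frac{C_\delta}{q^2+\sqrt\kappa}.
\label{hom}
\end{equation}
The norm is convex and does not grow in time. By (\ref{pass}) and the strong Markov property, it is enough to show that it is $o(1)$ at $t=t_0$ for $x$ on the midplane.

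Put $\mu=\ln^{-2}(1/\kappa)$, $\nu=\mu^\alpha$ and $Z=\{q<\mu\}$. From $t=1$ on, we compare $\rho=G_t(x,\cdot)$ with the solution $1+\theta$ of the same equation with an added exchange term,
\[
\hat J\rho(y)=\nu\int[1_Z(y)+1_Z(y')][\rho(y')-\rho(y)]\,dy'.
\]
The modified evolution contracts $L^1$. Two copies of the diffusion in $z$ keep their order, and the uniform law is stationary. A molecule started on the midplane is therefore in $Z$ with probability at most $4\mu$, and $\langle\|\hat J\rho\|_1\rangle\le C\nu\mu$. At the time $t=C\nu^{-1}\ln(1/\kappa)\le t_0$ the two solutions thus differ by $o(1)$ in the mean $L^1$ norm.

To estimate $\theta$ we use a weighted Poincar\'e inequality for its pair function, as in work on the torus \cite{Ro}, and then split low and high modes, as in \cite{CKRZ}. The function $F=\langle\theta(y)\theta(y')\rangle$ has zero integral and evolves under a symmetric operator. Let $U$ be the complement of $Z$. By (\ref{nd}), the dissipation of $\|F\|_2^2$ is at least
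\[
c\nu\int_{U\times U}|y-y'|^2|\nabla F|^2
\]
plus the exchange terms.

For fixed $y'$, the variance of $F$ over $y\in U$ is at most $C\int_U|y-y'|^2|\nabla_yF|^2$. To see this, use the ordinary Poincar\'e inequality where $|\bm s-\bm s'|>1/8$. Cover the rest, after a cutoff, by the Hardy inequality $\int g^2\le\int|\bm s-\bm s'|^2|\nabla_sg|^2$ in each plane $z=\mbox{const}$. The same holds with $y$ and $y'$ interchanged, and the two bounds together control the variance over $U\times U$. The exchange terms tie all other pairs to $U\times U$ at the rate $\nu$. The spectral gap is therefore at least $c\nu$, and $\|F\|_2\le C\kappa^{-3/2}e^{-c\nu t}$.

This bounds the mean square of each Fourier mode of $\theta$. Wave numbers above $k$ are controlled by $\kappa\int\|\nabla\theta\|_2^2\,dt\le C\kappa^{-3/2}$. Since $\|\theta\|_2$ does not grow, averaging over the last unit of time gives
\[
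\langle\|\theta\|_2^2\rangle\le C\kappa^{-3/2}(k^3e^{-c\nu t}+\kappa^{-1}k^{-2}).
\]
For $k=\kappa^{-2}$ this is $o(1)$, and (\ref{hom}) follows. Applying (\ref{hom}) on successive intervals of length $C\kappa^{-1/2}$, we also obtain
\begin{equation}
\langle\|G_t(x,\cdot)-1\|_1\rangle\le Ce^{-c\sqrt\kappa\,t}.
\label{exp}
\end{equation}

2. \emph{Spreading by the wall shear.} Fix a time span $\tau\ge t_0$ and use it as the unit of time. Put $\hat z=\sqrt\tau z$ and $\varepsilon=\sqrt\kappa\,\tau$. No slip and incompressibility give $\bm\sigma_k=(z\bm A_k,z^2B_k)$ near $z=0$. Until it touches the wall, a molecule obeys
\begin{align*}
d\bm s&=\hat z\sum\bm A_k\circ dW_k+\varepsilon\sqrt{2/\tau}\,d\bm\beta_\parallel,\\
d\hat z&=\hat z^2\sum B_k\circ dW_k+\varepsilon\sqrt2\,d\beta ,
\end{align*}
where $\bm\beta_\parallel,\beta$ are the molecular Brownian motions. The coefficients have derivatives bounded uniformly in $\tau$ on $0\le\hat z\le1$, and we extend them to all $\hat z$ with the same property.

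Let $K$ be a large constant and $\eta$ a small one. Call a starting point \emph{shallow} if $K\varepsilon\le\hat z\le\eta$, and \emph{deep} if $\hat z>\eta$ or $K\varepsilon>\eta$. The other wall is treated in the same way. By (\ref{hom}), a molecule from a deep point is homogenized in time $C\tau$.

For shallow points we use the standard moment bounds for stochastic flows \cite{Ku}, with $O(\cdot)$ understood for all moments. In unit time $\hat z$ changes by $O(\varepsilon+\hat z^2)$. The molecule therefore stays in $0<\hat z<1$, except with probability $O(K^{-1}+\eta)$. Also $\bm s$ changes by $O(\eta)$. In the linearized equation, the only coefficient that is not $O(\eta)$ is the derivative of the tangential velocity in $\hat z$. So the Jacobian matrix of the flow is
\begin{equation}
\begin{pmatrix}I&\bm w_t\\0&1\end{pmatrix}+O(\eta),\qquad
\bm w_t=\sum_k\bm A_k(\bm s_0,0)W_k(t),
\label{jac}
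\end{equation}
and its higher derivatives are $O(1)$. Here $\bm w$ is a nondegenerate planar Brownian motion, whose law does not depend on the starting position $\bm s_0$.

We deduce that, for $Ct_0\le t\le\kappa^{-1/2}$ and every $x$,
\begin{equation}
\Big\langle\int\min\Big\{G_t(x,y),\frac C{V(t)}\Big\}dy\Big\rangle\ge c,
\quad V(t)=\kappa^{3/2}t^{5/2}.
\label{spr}
\end{equation}
At a fixed cap, the left side is concave in the initial distribution and does not decrease with time. Take $\tau=t/C$. For deep points, (\ref{spr}) follows from (\ref{hom}) because $V\le1$. By (\ref{pass}), a molecule with $\hat z<K\varepsilon$ reaches $\hat z=K\varepsilon$ within time $K^2\tau$ with probability at least $1/2$. It remains to treat shallow points.

For these we shift the noise, as in Malliavin calculus \cite{Bi}. Write $\beta=\beta^0+\sum_{i=1}^3\zeta_ig_i(t)$, where $g_i(0)=0$ and the $\dot g_i$ are $1$, $\sqrt2\cos\pi t$ and $\sqrt2\cos2\pi t$. The vector $\zeta$ is standard Gaussian and independent of $\beta^0$. The molecular noise is additive and independent of the flow, so it can be held fixed in the moment bounds. By (\ref{jac}), the endpoint satisfies
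\[
\frac{\partial(\bm s,\hat z)}{\partial\zeta_i}
=\sqrt2\,\varepsilon\Big[\Big(\int_0^1g_i\,d\bm w,\;g_i(1)\Big)+O(\eta)\Big].
\]
Higher derivatives in $\zeta$ are $O(\varepsilon^2)$. Sobolev embedding makes these estimates, and the bound on $\hat z$, uniform over $|\zeta|\le1$. The determinant of the three leading columns is that of the pair $\int g_2\,d\bm w$, $\int g_3\,d\bm w$, which is nonzero almost surely.

Hence, for large $K$ and small $\eta$, the following holds with probability at least $1/2$. All paths with $|\zeta|\le1$ stay in $0<\hat z<1$, and the endpoint is an injective function of $\zeta$ with Jacobian at least $c\varepsilon^3$. These paths carry a weight at least $c$. In the original coordinates their density is at most $C\sqrt\tau/\varepsilon^3=C/V(\tau)$. This proves (\ref{spr}).

3. \emph{Decay of the Green function.} Next we show that
\begin{equation}
Y(t)\equiv\langle\|G_t(x,\cdot)-1\|_2\rangle\le C\kappa^{-3/4}t^{-5/4},
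\quad t\ge t_0^2.
\label{green}
\end{equation}
For $Ct_0\le\tau\le\kappa^{-1/2}$, split $G_\tau$ into $\min\{G_\tau,C/V\}$ and a remainder $G''$. Apply both parts to a field $\theta$ independent of them. The first part gives an $L^2$ norm at most $CV^{-1/2}\|\theta\|_1$. For the second, $\int G''dx\le1$ and the Cauchy--Schwarz inequality bound the squared norm by $\iint\theta^2(x)G''dx\,dy$. By (\ref{spr}), its mean is at most $(1-c)\|\theta\|_2^2$. Thus
\[
Y(t+\tau)\le(1-c)Y(t)+CV(\tau)^{-1/2}\langle\|G_t-1\|_1\rangle .
\]
A fixed number of such steps gives $Y(2t)\le Y(t)/8+CV(t)^{-1/2}$. Together with Nash's bound this yields
\[
Y(t)\le C\kappa^{-3/4}[(t_0/t)^3+t^{-5/4}]
\]
up to $t=\kappa^{-1/2}$. At later times we take $\tau=\kappa^{-1/2}$ and use (\ref{exp}), which gives $Y\le C\kappa^{-1/8}e^{-c\sqrt\kappa\,t}$. Both bounds imply (\ref{green}).

4. \emph{Shadow of the depleted region.} Let $\kappa_a^{-3/4}\le T\le1/\gamma$, and put
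\[
H=T^{-1/3},\quad \ell=H^2/\sqrt{\kappa_a},\quad t_a=H^2/\kappa_a .
\]
Then $M(T)=\ell^3/\sqrt T$ and $t_a/T=H\ell^2=o(1)$. Also $t_a\ge\kappa_a^{-1/5}\ge t_0^2$, because $\kappa_b\ge\kappa_a^3$. Write $N=N(0)$, $u=n_a/N$ and $f=Rn_an_b/N$. Let $S_t$ be the set of $\bm s$ such that $u(t,\bm s,z)<1/4$ for some $z\le H$.

Suppose that the mean fraction consumed by the time $t_1+T$ is at most $c_0$, where $t_1\ge T$. Let a bar denote the average over $t_1\le t\le t_1+T$. We claim that
\begin{equation}
\overline{\langle\min\{1,|S_t|/\ell^2\}\rangle}\le Cc_0+o(1).
\label{shadow}
\end{equation}

Duhamel's formula gives $1-u=u_1+u_2+u_3$. Here $u_1$ is the contribution of the sink $f$ during the last interval of length $t_a$. The constant $u_2$ is the space-time integral of the earlier sink. The term $u_3$ collects the earlier sink and the initial data, both propagated by $G-1$. Clearly $\overline{\langle\|u_1\|_1\rangle}\le c_0t_a/T=c_0H\ell^2$ and $\langle u_2\rangle\le c_0$. The sink at any moment is independent of the later flow, so (\ref{green}) gives
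\begin{align*}
\overline{\langle\|u_3\|_2\rangle}
&\le C\kappa_a^{-3/4}\Big[\frac{c_0}T\int_{t_a}^\infty\frac{dt}{t^{5/4}}+T^{-5/4}\Big]\\
&\le[Cc_0+o(1)]\,(H\ell^2)^{1/2}.
\end{align*}
Let $E_t=\{u<1/2\}$. If $u_2\le1/6$, then $|E_t|\le6\|u_1\|_1+36\|u_3\|_2^2$. Consequently
\[
\overline{\langle\min\{1,|E_t|/(H\ell^2)\}\rangle}\le Cc_0+o(1).
\]

To pass from volume to shadow, put $g=(1/2-u)_+$. It satisfies
\[
\frac{d}{dt}\|g\|_2^2+2\kappa_a\|\nabla g\|_2^2=2\int gf\le\int f .
\]
By (\ref{exp}), $\langle\|g(t_1)\|_2^2\rangle\le\langle\|1-u(t_1)\|_1\rangle\le c_0+o(1)$. Therefore $\kappa_aT\,\overline{\langle\|\nabla g\|_2^2\rangle}\le Cc_0+o(1)$. On the column above any point of $S_t$,
\[
\frac1{16}\le\max g^2\le\frac2H\int_0^Hg^2dz+2H\int_0^H(\partial_zg)^2dz .
\]
Hence $|S_t|\le C|E_t|/H+CH\|\nabla g\|_2^2$. Since $H/(\kappa_aT)=\ell^2$, this proves (\ref{shadow}).

5. \emph{Consumption in one step.} Let $t_0\le T\le1/\gamma$, and assume that either $N\ge M(T)$ or $T=1/\gamma$. We show that
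\begin{equation}
\langle N(C_1T)\rangle\le N-cN\min\{1,RNT\}
\label{step}
\end{equation}
for a fixed constant $C_1$. Following \cite{HK}, we compare with passive evolution. We may assume that the mean consumed fraction is at most a small constant $c_0$, chosen last, since otherwise (\ref{step}) holds. Then $u$ differs from its passive counterpart by at most $c_0$ in the mean $L^1$ norm.

A molecule of ${\cal B}$ survives along its path with probability $\exp(-RN\int u\,dt)$. Call it \emph{exposed} when $u\ge1/4$ at its position. By concavity of $1-e^{-x}$, (\ref{step}) follows if the mean exposure time of a nonreacting molecule, drawn from $n_b(0)/N$, is at least $cT$.

There are two easy cases. Suppose first that $N\ge T^{-1/2}$. As $n_{a,b}\le1$, a fraction at most $2\delta$ of each reagent lies at $q<\delta N$. By (\ref{hom}) the rest is homogenized in time $CT$. If instead $T=\kappa_b^{-1/2}$, all of both reagents is homogenized in that time. In both cases the molecule is afterwards exposed with probability at least $1-C(\delta+c_0)$.

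In every other case $\kappa_a^{-3/4}\le T\le1/\gamma$, so step 4 applies. At time $T$ the density of our molecule contains a part, of mean weight at least $c$, that is bounded by $C/M(T)$. If $N\ge M(T)$, this follows from $n_b\le1$. If $T=1/\gamma$, it follows from (\ref{spr}) and the identity
\[
\kappa_b^{3/2}T^{5/2}=\kappa_a^{-3/2}T^{-5/2}=M(T).
\]
The density bound on this part persists in time.

Now use the variables of step 2, with $\tau=T$ and $\kappa=\kappa_b$. At a time $t_1$, the probability of $\hat z<K\varepsilon$ is at most $CK(T/t_1)^{1/2}+o(1)$. We take $t_1$ to be a large multiple of $T$. Then either the deep or the shallow molecules of the bounded part have mean weight at least $c$. Deep molecules are homogenized after a further time $CT$. They are then exposed as in the easy cases, since $u$ is close to one by (\ref{exp}).

For shallow molecules we use the nonlinear Loomis--Whitney inequality \cite{BCW}, in the form of Theorem 1.3 of \cite{BB}. Let $\pi_i:\mathbb R^3\to\mathbb R^2$, $i=1,2,3$, have bounded $C^2$ norms near a point. For each map, form the vector product of the two rows of its Jacobian matrix at that point. Suppose the determinant of these three vectors is bounded away from zero. Then, in a cube about the point and for all measurable sets $\Sigma_i$,
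\begin{equation}
|\{\pi_i\in\Sigma_i\ \mbox{for all}\ i\}|\le C(|\Sigma_1||\Sigma_2||\Sigma_3|)^{1/2}.
\label{lw}
\end{equation}
The size of the cube and the constant depend only on the two bounds.

Divide $[t_1,t_1+T]$ into five equal parts, and draw times $t_1',t_2',t_3'$ uniformly from the first, third and fifth. Let $\pi_i$ map the position $(\bm s,\hat z)$ at time $t_1$ to the coordinate $\bm s$ at time $t_i'$. We use the same molecular noise for all starting points, which does not change the law of any one molecule. By (\ref{jac}), the vector products are $(-\bm w_{t_i'},1)+O(\eta)$. Up to sign and $O(\eta)$, their determinant is twice the area of the triangle with vertices $\bm w_{t_i'}$. So the hypotheses of (\ref{lw}) hold with probability at least $7/8$, with bounds independent of small $\eta$.

Fix $K$ and $\eta$ so that (\ref{lw}) applies on cubes of side $\eta$, and so that a shallow molecule leaves $0<\hat z<1$ with probability at most $1/8$. A bounded number of such cubes covers the shallow points. One of them, say at the lower wall, carries a mean weight $m\ge c$.

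A molecule that stays in $0<\hat z<1$ has $z\le T^{-1/2}\le H$. If it is unexposed at all three times, then $\pi_i\in S_{t_i'}$ for all $i$. In the rescaled coordinates the density of the part is at most $C/(M\sqrt T)=C/\ell^3$. When all three shadows have area at most $\delta\ell^2$, (\ref{lw}) therefore bounds the weight of such molecules by $C\delta^{3/2}$. Larger shadows are controlled by (\ref{shadow}). The mean weight in the cube that is unexposed at all three times is thus at most
\[
\frac m4+C\delta^{3/2}+\frac{Cc_0+o(1)}\delta .
\]
Choosing first $\delta$ and then $c_0$ makes this less than $m/2$. The mean exposure time is then at least $cT$, and (\ref{step}) is proved.

6. \emph{Iteration.} The state at any moment is a loading independent of the later flow, so (\ref{step}) can be repeated. For every $N$ it implies
\[
\langle N(C_1T)\rangle\le(1-c)N+M(T)+1/(RT).
\]
A fixed number of steps gives, for $Ct_0\le t\le1/\gamma$,
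\[
\langle N(2t)\rangle\le\frac{\langle N(t)\rangle}{16}+C\Big[M(t)+\frac1{Rt}\Big].
\]
Since $M(t)\le2^{5/2}M(2t)$, induction yields
\[
\langle N(t)\rangle\le C[(t_0/t)^4+M(t)+1/(Rt)].
\]
For $t\ge t_0^3$ the first term is below $M(t)$. Together with $N\le1$, this proves (\ref{main}) up to $t=1/\gamma$.

From then on we keep $T=1/\gamma$. By (\ref{step}) and Jensen's inequality, the means $N_j$ after successive steps obey
\[
N_{j+1}\le N_j-c\,\frac{RTN_j^2}{1+RTN_j}.
\]
They decrease geometrically while $RTN_j\ge1$. Afterwards $1/N_j$ gains at least $cRT$ per step. This completes (\ref{main}) and gives the upper bound in (\ref{half}).

7. \emph{Loadings that attain the bounds.} The uniform loading $n_a=n_b=N$ decays as $N/(1+RNt)$, which accounts for the terms containing $R$. For the others, take smooth functions $0\le\chi\le\phi\le1$ with zero normal derivative at the walls. The reaction then enters with a favorable sign:
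\begin{equation}
\frac d{dt}\int\langle\chi n_b-\phi n_a\rangle\ge
\int\big[\langle n_b\rangle\hat L_b\chi-\langle n_a\rangle\hat L_a\phi\big].
\label{trap}
\end{equation}

Given $t_0\le T\le1/\gamma$, put $H=T^{-1/3}$, $\ell=\min\{1,H^2/\sqrt{\kappa_a}\}$ and $h=\ell/\sqrt T$. Then $\ell^2h=M(T)$, $\sqrt{\kappa_b}\,T\le\ell$ and $h\le H\le\ell$. Let $\chi$ and $\phi$ be bumps on the wall, with widths of order $\ell$ and heights of order $h$ and $H$, respectively. They satisfy
\begin{align*}
|\hat L_b\chi|&\le C(\kappa_b/h^2+h^2/\ell^2)\le C/T,\\
\|\hat L_a\phi\|_1&\le CH\ell^2(\kappa_a/H^2+H^2/\ell^2)\le C/T .
\end{align*}
Place any amount $N\le cM(T)$ of ${\cal B}$ where $\chi=1$, and spread ${\cal A}$ uniformly. Then $n_a\le N$ at all times, and (\ref{trap}) gives
\[
\langle N(t)\rangle\ge N(1-CH-Ct/T)
\]
for every $R$. Taking $t$ to be a small multiple of $T$ proves the lower bounds in (\ref{sharp}) and (\ref{half}).

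Finally, consider the injection described under stage I, so that initially $n_b\ge c$ and $n_a=0$ near the walls. Let $T\le\min(\kappa_a^{-3/4},\kappa_b^{-1/2})$, and let $\chi(z)$ be a bump of height $h=T^{-1/2}$, so that $\|\hat L_b\chi\|_1\le Ch/T$. Take $\phi=1$ for $z\le h$ and $\phi=0$ for $z\ge1/2$. In between, let $(\kappa_a+D_{zz})\phi'=-j\min\{1,2-4z\}$. This fixes $j\le C(\kappa_a^{3/4}+h^3)$. The kink at $z=h$ has the favorable sign, so $\hat L_a\phi\le4j$, and initially $\int\phi n_a\le Cj$. For $R\ge1$ and $T\ge t_0^6$, (\ref{main}) gives $\int_0^T\langle N\rangle dt\le C\sqrt T$. Then (\ref{trap}) yields
\[
\langle N(t)\rangle\ge h\,(c-Ct/T-CjT),\qquad t\le T.
\]
Since $jT\le C(\kappa_a^{3/4}T+T^{-1/2})$, the claim made under stage I follows.

We close with several remarks. For comparable diffusivities, (\ref{main})--(\ref{half}) put the time scales of \cite{CL} on a rigorous footing, at any reaction rate. For disparate diffusivities they show where that theory ends and what replaces it. The new exponents have no passive scalar counterpart. They arise because stoichiometry ties the bulk concentration of one reagent to the amount of the other that is left at the wall. The condition $\kappa_b\ge\kappa_a^3$ served only to keep $t_a$ above $t_0^2$ and the two logarithms comparable, so the power $3$ can be replaced by any fixed power between $1$ and $4$.

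The bounds are sharp over loadings, and the loading that attains (\ref{sharp}) depends on $t$. We have not shown that one fixed loading follows $t^{-5/2}$ throughout stage II. Likewise, $\gamma$ is determined in the sense of (\ref{half}), and a matching lower bound over arbitrarily many half-lives remains open. Curved walls and a finite velocity correlation time, which we do not expect to alter the exponents, are not covered by the proof.

\end{document}
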